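\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\G}{\mathcal{G}_{\Box\Diamond}}
\newcommand{\Fm}{\mathcal{L}_{\Box\Diamond}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{Completeness of bi-modal Gödel logic\\ by transport of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Caicedo and Rodríguez that Fischer
Servi's logic $IK$ with the prelinearity axiom is strongly complete, for
countable theories, with respect to Kripke models whose propositions and
accessibility relation take values in the Gödel algebra $[0,1]$. The worlds of
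our model are probability distributions on chains of prime filters, and the
value of a formula is its probability. One redistribution of mass provides the
witnesses for both modalities, with no use of finite fragments or first order
compactness. The same model gives completeness of the analogues of $T$, $S4$
and $S5$, and the representation of countable bi-modal Gödel algebras.
\end{abstract}

Kripke models with many-valued propositions and accessibility were introduced
by Fitting \cite{Fitting}. For values in the standard Gödel algebra $[0,1]$,
Caicedo and Rodríguez axiomatized the $\Box$-fragment and the
$\Diamond$-fragment of the resulting logic \cite{CR10}, and Metcalfe and
Olivetti gave analytic calculi for them \cite{MO}. The main theorem of
\cite{CR15} treats the two modalities together: entailment from countable
theories is axiomatized by a calculus $\G$, equivalent to the intuitionistic
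modal logic $IK$ of Fischer Servi \cite{FS} with the extra axiom
$(\varphi\to\psi)\vee(\psi\to\varphi)$. Our purpose is to give a simpler proof
of this theorem.

The proof in \cite{CR15} takes as worlds the $[0,1]$-valuations satisfying all
theorems, with an accessibility relation that depends on a finite set of
formulas. A witness for a modal formula is found by applying the strong
completeness of propositional Gödel logic to a set of formulas encoding order
constraints, and then rescaling the valuation obtained, interval by interval,
along a recursively defined sequence of values. This is done once for $\Box$
and once, differently, for $\Diamond$, and it yields weak completeness.
Countable theories require a second stage, which uses first order compactness,
the Löwenheim--Skolem theorem and an embedding lemma of Horn. The later proofs
we know of for neighbouring systems, by Rodríguez and Vidal for crisp
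accessibility \cite{RV} and by Bílková, Frittella and Kozhemiachenko for the
bi-Gödel expansion \cite{BFK}, also start from valuations and a finite set of
formulas.

We take as worlds probability distributions on chains of prime filters. To find
a successor of a world, we move its mass along the usual two-valued canonical
relation of $IK$. Mass which leaves a filter containing $\Box\theta$ arrives at
one containing $\theta$, and there is a similar property for $\Diamond$, so the
required inequalities hold for all formulas at once. This construction
(Lemma~\ref{transport}) replaces both rescalings and makes the second stage
unnecessary. Completeness of propositional Gödel logic is not needed either. We
assume only Zorn's lemma and elementary intuitionistic propositional calculus.

Several ingredients are known. The facts on prime filters in Section~2, which
we prove in full, are those behind the birelational canonical model of $IK$
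\cite{FS,Simpson}; see \cite{BDFM} for such models in the presence of
prelinearity. Our formula for the accessibility relation is the one defining
optimal models in \cite{CR15}. Coding the upper sets of a countable chain by
sums of positive weights is a standard device, and comparing probabilities by
moving mass along a relation is the coupling method \cite{Lindvall}. The work
closest in spirit is on the passage between linear intuitionistic Kripke models
and real-valued models, by Beckmann and Preining for predicate logic with
constant domains \cite{BP}, and by Caicedo, Metcalfe, Rodríguez and Tuyt for
one-variable fragments, which correspond to the $S5$ case \cite{CMRT}. What
appears to be new is the use of distributions as worlds and of transport to
produce their successors.

\section{Gödel-Kripke semantics}

The set $\Fm$ of formulas is generated from a set $\Var$ of variables by
$\bot,\wedge,\vee,\to,\Box,\Diamond$, with the usual abbreviations $\neg$ and
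$\leftrightarrow$. A \emph{theory} is any set of formulas. In $[0,1]$ we write
$\wedge$ and $\vee$ for minimum and maximum, and we let $a\Rightarrow b$ be $1$
if $a\le b$ and $b$ otherwise. We have the residuation law:
$c\le(a\Rightarrow b)$ if and only if $c\wedge a\le b$.

\begin{definition}
A \emph{$GK$-model} $(W,S,e)$ consists of a non-empty set $W$ and maps
$S:W\times W\to[0,1]$ and $e:W\times\Var\to[0,1]$. Its \emph{frame} is $(W,S)$.
Each $e(x,-)$ is extended to $\Fm$ by reading $\bot,\wedge,\vee,\to$ as
$0,\wedge,\vee,\Rightarrow$ and putting
\[
e(x,\Box\varphi)=\inf_{y\in W}\bigl(Sxy\Rightarrow e(y,\varphi)\bigr),\qquad
e(x,\Diamond\varphi)=\sup_{y\in W}\bigl(Sxy\wedge e(y,\varphi)\bigr).
\]
\end{definition}

A formula is \emph{valid} in a model if its value is $1$ at all worlds. We
write $T\models_{GK}\varphi$ if, in every $GK$-model, $\varphi$ has value $1$
at each world where all members of $T$ have value $1$.

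\begin{proposition}\label{valid}
Every $GK$-model validates the schemes
\[
\begin{array}{ll}
\mathrm{K}_\Box & \Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)\\
\mathrm{K}_\Diamond &
 \Diamond(\varphi\vee\psi)\to(\Diamond\varphi\vee\Diamond\psi)\\
\mathrm{F}_\Diamond & \neg\Diamond\bot\\
\mathrm{FS1} & \Diamond(\varphi\to\psi)\to(\Box\varphi\to\Diamond\psi)\\
\mathrm{FS2} & (\Diamond\varphi\to\Box\psi)\to\Box(\varphi\to\psi).
\end{array}
\]
\end{proposition}

\begin{proof}
Fix $x$ and write $|\theta|$ for $e(x,\theta)$. For any $y$, with $s=Sxy$,
$a=e(y,\varphi)$ and $b=e(y,\psi)$, we have
\[
\begin{array}{l}
|\Box(\varphi\to\psi)|\wedge|\Box\varphi|\wedge s
  \le(a\Rightarrow b)\wedge a\le b,\\
s\wedge(a\vee b)\le|\Diamond\varphi|\vee|\Diamond\psi|,\\
s\wedge0=0,\\
s\wedge(a\Rightarrow b)\wedge|\Box\varphi|\le s\wedge b\le|\Diamond\psi|,\\
|\Diamond\varphi\to\Box\psi|\wedge s\wedge a\le|\Box\psi|\wedge s\le b.
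\end{array}
\]
The five schemes follow, in order, by residuation and by taking the infimum or
supremum over $y$.
\end{proof}

\section{The calculus and its prime filters}

\begin{definition}
The axioms of $\G$ are the instances in $\Fm$ of the intuitionistic
propositional axioms, of prelinearity $(\varphi\to\psi)\vee(\psi\to\varphi)$,
and of the schemes in Proposition~\ref{valid}. Its \emph{theorems} are
generated from the axioms by modus ponens and the rules
\[
\mathrm{NR}_\Box\ \ \frac{\varphi}{\Box\varphi}\qquad\qquad
\mathrm{RN}_\Diamond\ \ \frac{\varphi\to\psi}{\Diamond\varphi\to\Diamond\psi}.
\]
We write $T\vdash_{\G}\varphi$ if $\varphi$ follows from $T$ and theorems by
modus ponens. Thus, as in \cite{CR15}, the modal rules apply to theorems only.
\end{definition}

A \emph{filter} is a set of formulas that contains the theorems and is closed
under modus ponens. By the intuitionistic deduction theorem, the filter
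generated by a filter $F$ and a non-empty set $\Sigma$ consists of the $\theta$
such that $(\sigma_1\wedge\dots\wedge\sigma_n)\to\theta\in F$ for some
$\sigma_1,\dots,\sigma_n\in\Sigma$. A filter is \emph{proper} if it omits
$\bot$, and \emph{prime} if, in addition, it contains $\varphi$ or $\psi$
whenever it contains $\varphi\vee\psi$.

\begin{lemma}\label{prime}
i) Let $\Delta$ be a singleton or a non-empty set of formulas closed under
$\vee$. Each filter disjoint from $\Delta$ extends to a filter maximal with
this property, and every such maximal filter is prime.

ii) The proper filters extending a prime filter are prime and form a chain
under inclusion.
\end{lemma}

\begin{proof}
i) Zorn's lemma gives a maximal $P$, which is proper as $\Delta\ne\emptyset$.
If $\theta_1,\theta_2\notin P$, maximality gives $\delta_1,\delta_2\in\Delta$
with $\theta_i\to\delta_i\in P$. Since $\delta_1\vee\delta_2\notin P$, we get
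$\theta_1\vee\theta_2\notin P$.

ii) Given $\varphi$ and $\psi$, the prime filter contains $\varphi\to\psi$ or
$\psi\to\varphi$, by prelinearity. So an extension containing $\varphi\vee\psi$
contains $\psi$ or $\varphi$, and there are no extensions $F,F'$ with
$\varphi\in F\setminus F'$ and $\psi\in F'\setminus F$.
\end{proof}

For a prime filter $P$ put $P_\Box=\{\theta:\Box\theta\in P\}$ and
$P_\Diamond=\{\theta:\Diamond\theta\in P\}$. The set $P_\Box$ is a filter, by
$\mathrm{NR}_\Box$ and $\mathrm{K}_\Box$. The complement of $P_\Diamond$
contains $\bot$ and is closed under $\vee$, by $\mathrm{F}_\Diamond$ and
$\mathrm{K}_\Diamond$. Define a relation between prime filters by
\[
P\mathrel{R}Q\quad\text{if and only if}\quad
P_\Box\subseteq Q\subseteq P_\Diamond .
\]

\begin{lemma}\label{R}
Let $P,P',Q,Q'$ range over prime filters.
\begin{itemize}
\item[i)] If $\Diamond\varphi\in P$, there is $Q$ with $P\mathrel{R}Q$ and
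$\varphi\in Q$.
\item[ii)] If $P$ is maximal among the filters omitting $\Box\varphi$, there is
$Q$ with $P\mathrel{R}Q$ and $\varphi\notin Q$.
\item[iii)] If $P\mathrel{R}Q$ and $P'\supseteq P$, there is $Q'\supseteq Q$
with $P'\mathrel{R}Q'$.
\item[iv)] If $P\mathrel{R}Q$ and $Q'\supseteq Q$, there is $P'\supseteq P$
with $P'\mathrel{R}Q'$.
\end{itemize}
\end{lemma}

\begin{proof}
i) If $\theta$ lies in the filter generated by $P_\Box\cup\{\varphi\}$, then
$\Box(\varphi\to\theta)\in P$. Applying $\mathrm{RN}_\Diamond$ to the theorem
$\varphi\to((\varphi\to\theta)\to\theta)$ shows that
$\Diamond((\varphi\to\theta)\to\theta)\in P$, so $\Diamond\theta\in P$ by FS1.
Now extend this filter by Lemma~\ref{prime}(i), with $\Delta$ the complement of
$P_\Diamond$.

ii) Take a prime $Q\supseteq P_\Box$ omitting $\varphi$. If
$\Diamond\theta\notin P$, then $\Diamond\theta\to\Box\varphi\in P$ by
maximality. Hence $\theta\to\varphi\in P_\Box\subseteq Q$ by FS2, and so
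$\theta\notin Q$.

iii) Let $Q'$ be the filter generated by $Q\cup P'_\Box$. If $\theta\in Q'$,
then $\sigma\to\theta\in Q$ for some $\sigma\in P'_\Box$. Thus
$\Diamond(\sigma\to\theta)\in P\subseteq P'$, and $\Diamond\theta\in P'$ by
FS1. In particular $\bot\notin Q'$, so $Q'$ is prime by Lemma~\ref{prime}(ii).

iv) Let $P'$ be the filter generated by $P\cup\{\Diamond\sigma:\sigma\in Q'\}$.
If $\Box\theta\in P'$, then $\Diamond\sigma\to\Box\theta\in P$ for some
$\sigma\in Q'$; one $\sigma$ suffices because $\Diamond\bigwedge_i\sigma_i$
implies $\bigwedge_i\Diamond\sigma_i$ by $\mathrm{RN}_\Diamond$. Thus
$\sigma\to\theta\in P_\Box\subseteq Q'$ by FS2, and $\theta\in Q'$. In
particular $\Box\bot\notin P'$, so $P'$ is proper, and prime by
Lemma~\ref{prime}(ii).
\end{proof}

\begin{theorem}[Soundness]\label{sound}
If $T\vdash_{\G}\varphi$, then $T\models_{GK}\varphi$.
\end{theorem}

\begin{proof}
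The propositional axioms hold in any linearly ordered Heyting algebra, and the
modal ones by Proposition~\ref{valid}. The modal rules preserve validity in a
model, directly from the clauses for $\Box$ and $\Diamond$, and modus ponens
preserves the value $1$ at each world.
\end{proof}

\section{Completeness}

Assume for now that $\Var$ is countable. To give positive mass to every filter
in a chain, we first cut down to countably many filters. Call a set $X$ of
prime filters \emph{closed} if:
\begin{itemize}
\item[(a)] for each $O\in X$ and $\theta\notin O$, it contains an extension of
$O$ maximal among the filters omitting $\theta$, and it contains the filter
generated by $O\cup\{\theta\}$ if that filter is proper;
\item[(b)] whenever the filters given in an item of Lemma~\ref{R} belong to
$X$, a filter as in its conclusion can be found in $X$.
\end{itemize}
The filters in (a) are prime by Lemma~\ref{prime}. Each requirement asks for
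one filter, given finitely many filters and formulas. Adding these filters and
repeating $\omega$ times, we see that every countable set of prime filters is
contained in a countable closed set.

Fix a non-empty countable closed set $X$, and let $O,P,P',Q,Q'$ now range over
$X$. Put
\[
\up P=\{P'\in X:P\subseteq P'\},\qquad [\theta]=\{P\in X:\theta\in P\}.
\]
Each $\up P$ is a chain, by Lemma~\ref{prime}(ii). A \emph{distribution} is a
map $\mu:X\to[0,1]$ with sum $1$. For $A\subseteq X$ we write
$\mu(A)=\sum_{P\in A}\mu(P)$, and we shorten $\mu([\theta])$ to $\mu[\theta]$.
We say that $\mu$ has \emph{root} $O$ if $\{P:\mu(P)>0\}=\up O$. By
countability, each $O$ is the root of some distribution. If $\mu$ has root $O$,
then
\begin{equation}\label{root}
\mu[\theta]=1\quad\text{if and only if}\quad\theta\in O.
\end{equation}

The model $M_X=(W,S,e)$ has the following components.
\begin{description}
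\item[$W$:] the distributions that have a root.
\item[$S$:] $\displaystyle S\mu\nu=\inf_{\theta\in\Fm}
\bigl\{(\mu[\Box\theta]\Rightarrow\nu[\theta])\wedge
(\nu[\theta]\Rightarrow\mu[\Diamond\theta])\bigr\}$.
\item[$e$:] $e(\mu,p)=\mu[p]$ for $p\in\Var$.
\end{description}

\begin{lemma}[Transport]\label{transport}
Let $\mu\in W$, $\mu(P)>0$, $P\mathrel{R}Q$ and $\varepsilon>0$. There is
$\nu\in W$ with root $Q$ such that $S\mu\nu\ge\mu(\up P)$ and
\[
\nu[\theta]<\mu(\up P)-\mu(P)+\varepsilon\quad\text{for all }\theta\notin Q.
\]
\end{lemma}

\begin{proof}
Every $P'$ with $\mu(P')>0$ is comparable with $P$. Move its mass as follows.
\begin{itemize}
\item If $P'\subsetneq P$, send all of it to $Q$.
\item If $P'\supseteq P$, divide it in positive shares among all the
$Q'\in\up Q$ with $P'\mathrel{R}Q'$. There are countably many of these, and at
least one by Lemma~\ref{R}(iii) and (b). When $P'=P$, one of them is $Q$; give
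the others less than $\varepsilon$ in total.
\end{itemize}
Let $\nu(Q')$ be the total mass received by $Q'$. All the mass goes to $\up Q$,
and each member of $\up Q$ receives some, by Lemma~\ref{R}(iv) and (b). So
$\nu$ is a distribution with root $Q$.

Whenever mass goes from $P'$ to $Q'$ we have $P'_\Box\subseteq Q'$; in the
first case this holds because $P'_\Box\subseteq P_\Box\subseteq Q$. Hence
$\mu[\Box\theta]\le\nu[\theta]$ for every $\theta$.

If $\theta\in Q$, then $\Diamond\theta\in P$, so
$\mu[\Diamond\theta]\ge\mu(\up P)$. If $\theta\notin Q$, then all the mass
arriving in $[\theta]$ has moved along $R$, so it comes from $[\Diamond\theta]$
and $\nu[\theta]\le\mu[\Diamond\theta]$. In both cases
$(\nu[\theta]\Rightarrow\mu[\Diamond\theta])\ge\mu(\up P)$. Therefore
$S\mu\nu\ge\mu(\up P)$.

Finally, the mass arriving at filters other than $Q$ comes from
$\up P\setminus\{P\}$, apart from less than $\varepsilon$ coming from $P$. This
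gives the bound on $\nu[\theta]$ for $\theta\notin Q$.
\end{proof}

\begin{lemma}\label{truth}
In $M_X$ we have $e(\mu,\varphi)=\mu[\varphi]$ for all $\mu\in W$ and
$\varphi\in\Fm$.
\end{lemma}

\begin{proof}
We use induction on formulas. Variables and $\bot$ are immediate. Let $\mu$
have root $O$.

\emph{Connectives.} The sets $A=[\varphi]\cap\up O$ and $B=[\psi]\cap\up O$ are
upper sets of a chain, so one contains the other. Hence
$\mu[\varphi\wedge\psi]=\mu(A\cap B)=\mu[\varphi]\wedge\mu[\psi]$ and
$\mu[\varphi\vee\psi]=\mu(A\cup B)=\mu[\varphi]\vee\mu[\psi]$.

If $\varphi\to\psi\in O$, then $A\subseteq B$, and both $\mu[\varphi\to\psi]$
and $\mu[\varphi]\Rightarrow\mu[\psi]$ equal $1$. Otherwise the filter $P$
generated by $O\cup\{\varphi\}$ omits $\psi$. Then $P\in A\setminus B$ by (a),
and $\mu[\varphi]>\mu[\psi]$ because $\mu(P)>0$. A member of $\up O$ containing
$\varphi\to\psi$ is not included in $P$, so it includes $P$ and contains
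$\psi$. As $\psi$ implies $\varphi\to\psi$, we obtain
$\mu[\varphi\to\psi]=\mu[\psi]=(\mu[\varphi]\Rightarrow\mu[\psi])$.

\emph{Modalities.} The definition of $S$ gives, for every $\nu\in W$,
\[
\mu[\Box\varphi]\le(S\mu\nu\Rightarrow\nu[\varphi]),\qquad
S\mu\nu\wedge\nu[\varphi]\le\mu[\Diamond\varphi].
\]
By the induction hypothesis, $\mu[\Box\varphi]\le e(\mu,\Box\varphi)$ and
$e(\mu,\Diamond\varphi)\le\mu[\Diamond\varphi]$. We prove the reverse
inequalities.

For $\Diamond$ we may assume $\mu[\Diamond\varphi]>0$. Then the filter $P$
generated by $O\cup\{\Diamond\varphi\}$ is proper, so it belongs to $X$, and
$\mu[\Diamond\varphi]=\mu(\up P)$. Take $Q\in X$ as in Lemma~\ref{R}(i), and
$\nu$ as in Lemma~\ref{transport} with $\varepsilon=1$. Since $\varphi\in Q$ we
have $\nu[\varphi]=1$, and so
$e(\mu,\Diamond\varphi)\ge S\mu\nu\ge\mu[\Diamond\varphi]$.

For $\Box$ we may assume $\mu[\Box\varphi]<1$, that is, $\Box\varphi\notin O$.
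By (a), some $P\in\up O$ is maximal among the filters omitting $\Box\varphi$.
As $\up O$ is a chain, $\mu[\Box\varphi]=\mu(\up P)-\mu(P)$. Take $Q\in X$ as
in Lemma~\ref{R}(ii). For $0<\varepsilon\le\mu(P)$, Lemma~\ref{transport} gives
$\nu$ with
\[
\nu[\varphi]<\mu[\Box\varphi]+\varepsilon\le\mu(\up P)\le S\mu\nu .
\]
Hence $e(\mu,\Box\varphi)\le(S\mu\nu\Rightarrow\nu[\varphi])=\nu[\varphi]
<\mu[\Box\varphi]+\varepsilon$. Let $\varepsilon$ tend to $0$.
\end{proof}

We can now prove \cite[Theorem 3.1]{CR15}, for an arbitrary set $\Var$.

\begin{theorem}[Strong completeness]\label{main}
Let $T\subseteq\Fm$ be countable and let $\varphi\in\Fm$. Then
$T\vdash_{\G}\varphi$ if and only if $T\models_{GK}\varphi$.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{sound}. Suppose $T\nvdash_{\G}\varphi$, and work
in the language of the countably many variables occurring in
$T\cup\{\varphi\}$. The filter generated by $T$ omits $\varphi$, so it extends
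to a prime filter $O$ omitting $\varphi$. Choose a countable closed set $X$
containing $O$, and a distribution $\mu$ with root $O$. By Lemma~\ref{truth}
and (\ref{root}), at the world $\mu$ of $M_X$ all members of $T$ have value $1$
and $\varphi$ does not. Giving any remaining variables the value $0$, we
conclude that $T\not\models_{GK}\varphi$.
\end{proof}

\noindent\textbf{Remark.} Call $\Lambda\subseteq\Fm$ \emph{normal} if it
contains the axioms of $\G$ and is closed under modus ponens,
$\mathrm{NR}_\Box$ and $\mathrm{RN}_\Diamond$. The lemmas of Sections 2 and 3
use no other property of the set of theorems. They therefore hold when filters
are required to contain a given normal set $\Lambda$, and $M_X$ then validates
$\Lambda$.

\section{The analogues of $T$, $S4$ and $S5$}

The extensions of $\G$ studied in \cite{CR15} need no further construction.
Consider the following frame conditions and pairs of schemes.
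\[
\begin{array}{llll}
\text{reflexivity} & Sxx=1 &
 \Box\varphi\to\varphi & \varphi\to\Diamond\varphi\\
\text{transitivity} & Sxy\wedge Syz\le Sxz\quad &
 \Box\varphi\to\Box\Box\varphi\quad &
 \Diamond\Diamond\varphi\to\Diamond\varphi\\
\text{symmetry} & Sxy=Syx &
 \varphi\to\Box\Diamond\varphi & \Diamond\Box\varphi\to\varphi
\end{array}
\]
The analogues of $T$, $S4$ and $S5$ take as extra axioms the first pair, the
first two pairs and all three pairs, respectively. The calculations below are
those made for optimal models in \cite[Section 4]{CR15}.

\begin{theorem}\label{extensions}
The extension of $\G$ by any selection of these pairs is sound and strongly
complete, for countable theories, with respect to the $GK$-models satisfying
the corresponding conditions.
\end{theorem}

\begin{proof}
For soundness of the first pair, take $y=x$ in the modal clauses. The other
pairs follow, as in Proposition~\ref{valid}, from the inequalities
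\[
\begin{array}{ll}
e(x,\Box\varphi)\wedge Sxy\wedge Syz\le e(z,\varphi),\quad &
Sxy\wedge Syz\wedge e(z,\varphi)\le e(x,\Diamond\varphi),\\
e(x,\varphi)\wedge Sxy\le e(y,\Diamond\varphi), &
Sxy\wedge e(y,\Box\varphi)\le e(x,\varphi).
\end{array}
\]
The first row holds in transitive models and the second in symmetric ones.

For completeness, repeat the proof of Theorem~\ref{main} with the theorems of
the extension as the normal set $\Lambda$. It remains to check the frame of
$M_X$. By definition, $s\le S\mu\nu$ if and only if
\[
s\wedge\mu[\Box\theta]\le\nu[\theta]\quad\text{and}\quad
s\wedge\nu[\theta]\le\mu[\Diamond\theta]\quad\text{for all }\theta .
\]
So the first pair gives $S\mu\mu=1$. With the second pair and
$s=S\mu\nu\wedge S\nu\rho$,
\begin{gather*}
s\wedge\mu[\Box\theta]\le s\wedge\mu[\Box\Box\theta]
 \le s\wedge\nu[\Box\theta]\le\rho[\theta],\\
s\wedge\rho[\theta]\le s\wedge\nu[\Diamond\theta]
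 \le\mu[\Diamond\Diamond\theta]\le\mu[\Diamond\theta],
\end{gather*}
whence $s\le S\mu\rho$. With the third pair and $s=S\mu\nu$,
\[
s\wedge\nu[\Box\theta]\le\mu[\Diamond\Box\theta]\le\mu[\theta],\qquad
s\wedge\mu[\theta]\le s\wedge\mu[\Box\Diamond\theta]\le\nu[\Diamond\theta],
\]
whence $S\mu\nu\le S\nu\mu$ for all $\mu$ and $\nu$.
\end{proof}

\section{The algebraic representation}

A \emph{bi-modal Gödel algebra} is a prelinear Heyting algebra with operations
$I$ and $K$ such that $I$ preserves $\wedge$ and $1$, $K$ preserves $\vee$ and
$0$, and
\[
K(a\Rightarrow b)\le(Ia\Rightarrow Kb),\qquad
(Ka\Rightarrow Ib)\le I(a\Rightarrow b).
\]
The \emph{complex algebra} of a frame $(W,S)$ is the power $[0,1]^W$, with $I$
and $K$ given by the clauses for $\Box$ and $\Diamond$. The embedding theorem
of \cite[Section 6]{CR15} can also be read off from $M_X$.

\begin{theorem}
Every non-trivial countable bi-modal Gödel algebra $A$ embeds in the complex
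algebra of a frame.
\end{theorem}

\begin{proof}
Take one variable for each element of $A$, and let $\eta:\Fm\to A$ be the
resulting surjective evaluation, with $\Box,\Diamond$ read as $I,K$. By the
defining identities, $\Lambda=\eta^{-1}(1)$ is normal, and $\bot\notin\Lambda$.
For each $\theta\notin\Lambda$ choose a prime filter extending $\Lambda$ and
omitting $\theta$. Working over $\Lambda$ as in the remark after
Theorem~\ref{main}, include these filters in a countable closed set $X$. By
Lemma~\ref{truth} and (\ref{root}), the formulas valid in $M_X$ are exactly
those of $\Lambda$. Applied to $\varphi\leftrightarrow\psi$, this says that
$\eta(\varphi)=\eta(\psi)$ if and only if $e(-,\varphi)=e(-,\psi)$. So
$\eta(\varphi)\mapsto e(-,\varphi)$ is well defined and injective, and it is a
homomorphism by the clauses defining $e$.
\end{proof}

\noindent\textbf{Example.} The chain $0<a<1$, with $I$ and $K$ fixing $0$ and
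$1$ and with $Ia=0$ and $Ka=1$, is used in \cite{CR15} to refute
$\Box\neg\neg p\to\neg\neg\Box p$, a formula with no finite $GK$-countermodel.
Its prime filters are $\{1\}$ and $\{a,1\}$, so a world of our model is
determined by the mass $t\in(0,1]$ of the second. We obtain $W=(0,1]$, with $S$
constantly $1$ and $e(t,p)=t$ when $\eta(p)=a$. At every world
$\Box\neg\neg p$ has value $1$, while $\Box p$ has value $0$, an infimum which
is not attained. This shows why Lemma~\ref{transport} needs the $\varepsilon$,
and why the model keeps many distributions with the same root.

\end{document}
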